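# The three-row conjecture for K-promotion and the sharp form of the frame theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pechenik proved that the $q$-th power of K-promotion fixes the frame of every rectangular increasing tableau with entries at most $q$. We prove that for three rows it fixes the whole tableau, as conjectured by Dilks, Pechenik and Striker. We then determine, for every rectangle and every $q$, exactly which boxes are always fixed. In particular, rowmotion on a product of three chains $[m]\times[n]\times[c]$ has order $m+n+c-1$ if and only if $\min(m,n,c)\le 3$.

## 1. Introduction

Let $\mathrm{Inc}^q(m\times n)$ be the set of fillings of the $m\times n$ rectangle by elements of $\{1,\dots,q\}$ with strictly increasing rows and columns. It is nonempty exactly when
$$c:=q-m-n+1\ge 0.$$

*K-promotion* $\mathcal P$ is the following permutation of this set [P14, TY]. Replace the entry $1$, if present, by a bullet. For $s=2,\dots,q$ in turn, perform *step $s$*: simultaneously change every $s$ adjacent to a bullet into a bullet, and every bullet adjacent to an $s$ into an $s$. Finally, replace the bullets by $q+1$ and subtract $1$ from all entries.

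Call a box *fixed* if $T$ and $\mathcal P^q(T)$ have the same entry there for every $T\in \mathrm{Inc}^q(m\times n)$. The *frame* is the union of the first and last rows and columns.

### Previously known results

* Every box of the frame is fixed. This is Pechenik's frame theorem [P17, Theorem 1.2]. Patrias and Pechenik used it to prove the Cameron–Fon-Der-Flaass conjecture [PP]. It was extended to minuscule posets in [P22], with the same conclusion for rectangles.
* $\mathcal P^q=\mathrm{id}$ if $\min(m,n)\le 2$ [P14]. The same holds if $c\le2$, by results of Brouwer–Schrijver [BS] and Cameron–Fon-Der-Flaass [CF], transferred to tableaux in [DPS]. It fails for $\mathrm{Inc}^{11}(4\times4)$ [P14].
* Dilks, Pechenik and Striker conjectured that $\mathcal P^q=\mathrm{id}$ when $m=3$ [DPS, Conjecture 4.12]. Patrias, Pechenik and Striker [PPS] state this as open and report computer verification for $n\le 8$.

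### New results

**Theorem 1.** For all $n$ and $q$, every $T\in\mathrm{Inc}^q(3\times n)$ satisfies $\mathcal P^q(T)=T$.

**Theorem 2.** If $\min(m,n,c)\le3$, every box of the $m\times n$ rectangle is fixed. If $\min(m,n,c)\ge4$, the fixed boxes are exactly those of the frame.

**Corollary 3.** For $m,n,c\ge 1$, rowmotion on the order ideals of $[m]\times[n]\times[c]$ has order $m+n+c-1$ if and only if $\min(m,n,c)\le3$.

### Outline

The proof of Theorem 1 is self-contained. Section 2 groups tableaux into classes, each preserved by $\mathcal P^q$. Two tableaux are in the same class if their first and third rows agree after any number of promotions. Section 3 shows that each class is connected by *flips*, which replace one element of the middle row. Sections 4 and 5 show that promotion carries flips to flips, and that a statistic of flips, the *depth*, is $q$-periodic. Section 6 shows that the directed graph of flips on a class has a unique source. This source is fixed by $\mathcal P^q$, and periodicity of depth then forces every vertex to be fixed. Section 7 deduces Theorem 2 and Corollary 3.

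## 2. Two invariants

In Sections 2–6, all tableaux are increasing of shape $3\times n$. All intervals are intervals of integers.

A *tableau at time $k$* has entries in $[k+1,k+q]$. Its *slide* $T'$ is the tableau at time $k+1$ obtained by replacing $k+1$ by a bullet, performing steps $k+2,\dots,k+q$, and replacing the bullets by $k+q+1$. For $T\in\mathrm{Inc}^q(3\times n)$ and $k\in\mathbb Z$, let $T_k$ be $\mathcal P^k(T)$ with $k$ added to all entries. Then $T_{k+1}=(T_k)'$. Quantities attached to $T'$, $T_k$ or another tableau $\tilde T$ carry the corresponding decoration.

For $s\in\mathbb Z$, let $U(s),V(s),W(s)$ be the numbers of entries $\le s$ in rows $1,2,3$ of $T$. Let $u_s,v_s,w_s\in\{0,1\}$ be the numbers of entries equal to $s$ in these rows. Put
$$p(s)=U(s)-V(s),\qquad r(s)=V(s)-W(s),$$
$$\bar p(s)=U(s-1)-V(s),\qquad \bar r(s)=V(s)-W(s+1).$$
Strictness of the columns is equivalent to $\bar p,\bar r\ge0$. We use the following identities throughout, often without comment:
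$$\bar p(s)=p(s)-u_s=p(s-1)-v_s,\qquad \bar r(s)=r(s)-w_{s+1}=r(s+1)-v_{s+1}.\tag{1}$$

At time $k$, the functions $p,r$ vanish outside $[k+1,k+q-1]$, and $\bar p,\bar r$ vanish outside $[k+2,k+q-2]$. Also $V(s)=0$ for $s\le k+1$, and $V(s)=n$ for $s\ge k+q-1$.

For $i\le j$ define
$$f(i,j)=\min_{i\le s\le t\le j}\big(r(s)+p(t)\big),\qquad g(i,j)=\min_{i\le s\le t\le j}\big(\bar p(s)+\bar r(t)\big).$$
Two tableaux at the same time are *equivalent*, written $T\sim\tilde T$, if they have the same $U,W,f,g$.

For $T$ at time $k$, define functions on $[k+1,k+q]$ by
$$\alpha=U-U',\qquad \beta=V-V',\qquad \gamma=W-W'.$$
A function *rises* (or *falls*) *at $s$* if its value at $s$ is larger (or smaller) than at $s-1$. The next lemma is a three-row version of the balance-point descriptions of promotion in [PPS].

**Lemma 2.1.** The functions $\alpha,\beta,\gamma$ take values in $\{0,1\}$. We have $\beta(k+1)=0$, $p\ge\alpha$ and $r\ge\beta$. For $k+2\le s\le k+q$:

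* $\alpha$ never rises, and it falls at $s$ iff $\alpha(s-1)=1$ and $p(s)=0$;
* $\beta$ rises at $s$ iff $\beta(s-1)=0$, $\alpha(s-1)=1$ and $\bar p(s)=0$;
* $\beta$ falls at $s$ iff $\beta(s-1)=1$ and $r(s)=0$;
* $\gamma$ never falls, and it rises at $s$ iff $\gamma(s-1)=0$, $\beta(s-1)=1$ and $\bar r(s-1)=0$.

*Proof.* After step $s$, the shape $\lambda(s)=(U(s),V(s),W(s))$ is filled by the bullets and the entries $\le s$ of $T'$. By induction, the bullets are corners of $\lambda(s)$: each one either occupies a box that held $s$, or is an old bullet with no $s$ immediately right of it or below it. So $\alpha(s),\beta(s),\gamma(s)$ record which rows contain a bullet, and the inequalities follow.

A row with a bullet before step $s$ has none afterwards exactly when the row contains no $s$ and there is an $s$ directly below the bullet. Equivalently, this row and the next have equal length in $\lambda(s)$. A row without a bullet gains one exactly when it has an $s$ directly below a bullet. These are the stated rules. ∎

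Put $\bar\alpha(s)=\alpha(s-1)$ and $\bar\gamma(s)=\gamma(s+1)$. We regard each integer $s$ as a *site* carrying the numbers $p,r,\bar p,\bar r$ and the bits $\alpha,\bar\alpha,\beta,\gamma,\bar\gamma$. Wherever these are defined, they have the following two properties.

**(S1)** At each site,
$$p'=p-\alpha+\beta,\quad r'=r-\beta+\gamma,\quad \bar p'=\bar p-\bar\alpha+\beta,\quad \bar r'=\bar r-\beta+\bar\gamma.$$
Moreover $p\ge\alpha$, $r\ge\beta$, and $\bar p,\bar r,\bar p',\bar r'\ge0$.

**(S2)** Between consecutive sites $s^-<s^+$, the bits $\alpha,\bar\alpha$ never rise and $\gamma,\bar\gamma$ never fall. Furthermore:

* if $\alpha$ falls then $p(s^+)=0$, and if $\bar\alpha$ falls then $\bar p(s^-)=0$;
* if $\beta$ falls then $r(s^+)=\bar r(s^-)=0$;
* if $\beta$ rises then $p'(s^-)=\bar p'(s^+)=0$;
* if $\gamma$ rises then $r'(s^-)=0$, and if $\bar\gamma$ rises then $\bar r'(s^+)=0$.

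Property (S2) follows from Lemma 2.1 and (1). For instance, if $\beta$ rises at $s$, then $p(s-1)=\alpha(s-1)=1$ and $\beta(s-1)=0$. So $p'(s-1)=0$, and hence $\bar p'(s)=0$.

**Lemma 2.2.** For $T$ at time $k$,
$$f'(i,j)=f(i,j)+\gamma(i)-\alpha(j)\qquad(k+1\le i\le j\le k+q),$$
$$g'(i,j)=g(i,j)-\bar\alpha(i)+\bar\gamma(j)\qquad(k+2\le i\le j\le k+q-1).$$
The formulas remain true if the minima are taken over the list $i,\dots,j$ with one extra site attached at either end, provided that this site satisfies (S1) and has the same bits as its neighbour.

*Proof.* We use only (S1) and (S2), which also hold for the extended list. In that case $i$ and $j$ denote its first and last sites.

Take sites $s\le t$. Let $s_1=s$ if $\gamma(s)=\gamma(i)$; otherwise let $s_1$ be the site just before the rise of $\gamma$. Let $t_1=t$ if $\beta(t)\le\beta(s)$; otherwise let $t_1\in[s,t)$ be a site just before a rise of $\beta$. Then $s_1\le t_1$, and
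$$r'(s_1)\le r(s)-\beta(s)+\gamma(i),\qquad p'(t_1)\le p(t)-\alpha(t)+\beta(s).$$
Adding, and using $\alpha(t)\ge\alpha(j)$, gives $f'\le f+\gamma(i)-\alpha(j)$.

Next let $s_2=s$ if $\beta(s)\le\beta(t)$; otherwise let $s_2\in(s,t]$ be a site just after a fall of $\beta$. Let $t_2=t$ if $\alpha(t)=\alpha(j)$; otherwise let $t_2$ be the site just after the fall of $\alpha$. Then $s_2\le t_2$, and
$$r(s_2)\le r'(s)-\gamma(s)+\beta(t),\qquad p(t_2)\le p'(t)-\beta(t)+\alpha(j).$$
Adding, and using $\gamma(s)\ge\gamma(i)$, gives the reverse inequality.

For $g$, write
$$\bar p'(s)+\bar r'(t)=\bar p(s)+\bar r(t)-\bar\alpha(i)+\bar\gamma(j)+e(s,t),$$
where
$$e(s,t)=\big(\bar\alpha(i)-\bar\alpha(s)\big)+\big(\beta(s)-\beta(t)\big)+\big(\bar\gamma(t)-\bar\gamma(j)\big).$$
Take the lexicographically first minimizer $(s,t)$ for $g$. Then $\bar p$ has no zero in $[i,s)$ and $\bar r$ has none in $[s,t)$, so $e(s,t)\le0$ by (S2). Now take the lexicographically last minimizer for $g'$. Then $\bar p'$ has no zero in $(s,t]$ and $\bar r'$ has none in $(t,j]$, so $e(s,t)\ge0$. These give the two required inequalities. ∎

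The formula for $f$ is a form of Thomas and Yong's invariance of longest increasing subsequences [TY, Theorem 6.1], which also underlies [P17].

**Proposition 2.3.** We have $T\sim\tilde T$ iff $T'\sim\tilde T'$. In that case $\tilde\alpha=\alpha$ and $\tilde\gamma=\gamma$. Moreover $\mathcal P^q(T)\sim T$ for all $T\in\mathrm{Inc}^q(3\times n)$.

*Proof.* For $k\le i\le j\le k+q$ we claim that
$$U_k(j)-W_k(i)-f_k(i,j)=U_i(j)=n-W_{j-q}(i),$$
and, if $j\ge i+2$,
$$W_k(j)-U_k(i)+g_k(i+1,j-1)=W_i(j)=n-U_{j-q}(i).$$
By Lemma 2.2, the left sides are independent of $k\in[j-q,i]$. Evaluating at $k=i$ and at $k=j-q$, where the minima vanish, proves the claim. The equality $W_i(j)=n-U_{j-q}(i)$ also holds when $j-i\le1$, since both sides are then $0$.

Consider the array $(U_i(j),W_i(j))_{i\le j\le i+q}$. By the right-hand equalities, it is invariant under $(i,j)\mapsto(i+q,j+q)$. They also show that it is determined by its restriction to any triangle $k\le i\le j\le k+q$. By the left-hand equalities, this restriction carries the same information as $(U_k,W_k,f_k,g_k)$, because the values of $f_k,g_k$ not appearing above are zero. So equivalence at any one time means equality of the whole arrays. All assertions follow. ∎

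## 3. Flips

### The inequalities describing a class

A pair $s\le t$ is *$f$-tight* if $f(s,t)=r(s)+p(t)$. This means that on $[s,t]$, the function $r$ attains its minimum at $s$ and $p$ attains its minimum at $t$. The pair is *$f$-critical* if both minima are attained only there. For $s<t$, this is equivalent to
$$f(s,t)<\min\big(f(s+1,t),f(s,t-1)\big),$$
so criticality depends only on the class. Define *$g$-tight* and *$g$-critical* in the same way, using $\bar p(s)+\bar r(t)$.

**Lemma 3.1.** Let $T$ be at time $k$, and let $D:\mathbb Z\to\mathbb Z$ be supported in $[k+2,k+q-2]$. Then $(U,V+D,W)$ defines a tableau equivalent to $T$ if and only if:

1. $0\le v_s+D(s)-D(s-1)\le1$ for all $s$;
2. $D(t)-D(s)\le r(s)+p(t)-f(s,t)$ for all $s\le t$;
3. $D(s)-D(t)\le \bar p(s)+\bar r(t)-g(s,t)$ for all $s\le t$;
4. $D(s)=D(t)$ for every $f$-critical or $g$-critical pair $(s,t)$.

*Proof.* Adding $D$ to $V$ adds $D$ to $r,\bar r$ and subtracts it from $p,\bar p$. Necessity follows.

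Conversely, condition 1 says that $V+D$ describes a strictly increasing row. Condition 3, with $t$ large or $s$ small, shows that the new $\bar p,\bar r$ are nonnegative. So we have a tableau. Conditions 2 and 3 show that $f$ and $g$ do not decrease. A minimizer for $f(i,j)$ or $g(i,j)$ with $t-s$ least is critical, so condition 4 shows that they do not increase. ∎

All these conditions are upper bounds on differences $D(s)-D(t)$. Hence **the functions $V$ in a class are closed under pointwise maximum and minimum.**

### Definition and basic properties

**Definition.** Let $T\sim\tilde T$ and let $J=[l,h]$ be nonempty. We call $T\to\tilde T$ a *flip* with *support* $J$ in either of the following cases.

* **Type I:** $\tilde V=V+\mathbf 1_J$, and $\bar p(l)<p(s)$ and $\bar r(h)<r(s)$ for all $s\in J$.
* **Type II:** $\tilde V=V-\mathbf 1_J$, and $r(l)\le\bar r(s)$ and $p(h)\le\bar p(s)$ for all $s\in J$.

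These inequalities involve $V$ only through differences of its values on $J$. In particular, they hold for $T$ iff they hold for $\tilde T$.

The *levels* of the flip, computed in $T$, are
$$x=\min_J\bar p,\qquad y=\min_J r.$$
Its *depth* is $x+y$. The definition and (1) give the following facts about $T$.

| | Type I | Type II |
|---|---|---|
| entries | $v_l=0,\ v_{h+1}=1$ | $v_l=1,\ v_{h+1}=0$ |
| on $J$ | $p\ge x+1,\ \bar r\ge y-1$ | $p\ge x,\ \bar r\ge y$ |
| left end | $p(l-1)=\bar p(l)=x$ | $r(l)=y,\ \bar r(l-1)=y-1$ |
| right end | $\bar r(h)=y-1,\ r(h+1)=y$ | $p(h)=\bar p(h+1)=x$ |

In both types,
$$x\ge0,\quad y\ge1,\quad\text{and}\quad \bar p\ge x,\ \ r\ge y\ \text{ on }[l,h+1].\tag{2}$$
In type I we have $x\ge1$, since $\bar p(l)$ equals $x-1$ in $\tilde T$.

**Lemma 3.2.** A flip of type I satisfies:

* **(IR)** if $t>h$ and $\bar r(t)<y$, then $\bar p<x$ somewhere in $(h,t]$;
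* **(IL)** if $s<l$ and $\bar p(s)<x$, then $\bar r<y$ somewhere in $[s,l)$.

A flip of type II satisfies:

* **(IIR)** if $t>h$ and $p(t)\le x$, then $r<y$ somewhere in $(h,t]$;
* **(IIL)** if $s<l$ and $r(s)<y$, then $p\le x$ somewhere in $[s,l)$.

*Proof.* Take a counterexample $t$ or $s$ as close to $J$ as possible. By the table, in the four cases respectively:

* $(l,t)$ is $g$-tight in $T$;
* $(s,h)$ is $g$-tight in $\tilde T$;
* $(l,t)$ is $f$-tight in $T$;
* $(s,h)$ is $f$-tight in $\tilde T$.

In each case the corresponding sum is smaller by $1$ in the other tableau. This contradicts $T\sim\tilde T$. ∎

**Lemma 3.3.** Two distinct flips out of the same tableau whose supports intersect have different depths.

*Proof.* Index the flips by $1,2$ so that $l_1\le l_2\le h_1$.

Suppose $l_1=l_2$. The types agree, since they are determined by $v_{l_1}$, so we may assume $h_1<h_2$. In type I we have $x_1=x_2$ and $\bar r(h_2)=y_2-1<y_1$. This contradicts (IR) for the first flip with $t=h_2$. In type II we have $y_1=y_2$ and $p(h_2)=x_2\le x_1$, which contradicts (IIR) in the same way.

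So $l_1<l_2\le h_1$. We show that $x_2\ge x_1$ and $y_2\ge y_1$, with at least one inequality strict.

* *Both of type I.* Here $x_2=p(l_2-1)>x_1=\bar p(l_1)$. By (IL) for the second flip, some $t\in[l_1,l_2)$ has $y_2>\bar r(t)\ge y_1-1$.
* *Both of type II.* Here $y_2-1=\bar r(l_2-1)\ge y_1=r(l_1)$. By (IIL) for the second flip, some $t\in[l_1,l_2)$ has $x_2\ge p(t)\ge x_1$.
* *First of type I, second of type II.* Here $y_2=r(l_2)\ge y_1$. Since $\bar r(h_1)=y_1-1<y_2$, we have $h_1\notin J_2$. So $h_2\in J_1$ and $x_2=p(h_2)>x_1$.
* *First of type II, second of type I.* Here $x_2=\bar p(l_2)\ge x_1$. Since $p(h_1)=x_1\le x_2$, we have $h_1\notin J_2$. So $h_2\in J_1$ and $y_2-1=\bar r(h_2)\ge y_1$. ∎

### Connectivity

**Proposition 3.4.** Each class is connected by flips, if their directions are ignored.

*Proof.* The class has an element with pointwise greatest $V$. Let $T$ be any other element. It suffices to find a flip, in either direction, between $T$ and a tableau with larger $V$.

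Say that $s$ *forces* $t$ if $D(s)\le D(t)$ is one of the conditions of Lemma 3.1. Explicitly:

* $s-1$ forces $s$ if $v_s=0$, and $s$ forces $s-1$ if $v_s=1$;
* in an $f$-tight pair, the right end forces the left end;
* in a $g$-tight pair, the left end forces the right end;
* in a critical pair, each end forces the other.

Call a nonempty set $S\subseteq[k+2,k+q-2]$ *admissible* if it is closed under forcing. By Lemma 3.1, this holds exactly when $V+\mathbf 1_S$ belongs to the class. Admissible sets exist, since some nonzero $D\ge0$ satisfies Lemma 3.1 and its support is admissible.

**Step 1: there is an admissible interval.** Let $S$ be a minimal admissible set, and let $T^+$ be the tableau given by $V+\mathbf 1_S$. Suppose $[\min S,\max S]$ is not admissible. Then some $z$ in this interval forces some $z'$ outside it. Necessarily $z\notin S$, so $|z-z'|\ge2$. Hence $z$ and $z'$ are the ends of a tight pair.

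Consider any tight pair $(s,t)$ with $s,t\in S$ and $s<z<t$. It crosses the pair with ends $z,z'$. Rename these two pairs $(s_1,t_1)$ and $(s_2,t_2)$, with $s_1<s_2<t_1<t_2$. Both are also tight in $T^+$, and exactly one of $s_2,t_1$ lies in $S$.

If the two pairs were of the same kind ($f$ or $g$), then $(s_2,t_1)$ would be tight of that kind in both $T$ and $T^+$. This is impossible, because its sum differs in the two tableaux. So the pairs are of different kinds. According as $(s_1,t_1)$ is of kind $f$ or $g$, both tableaux satisfy
$$p(t_1)\le p(s_2)\le\bar p(s_2)+1\le\bar p(t_1)+1\le p(t_1)+1$$
or
$$r(s_2)\le r(t_1)\le\bar r(t_1)+1\le\bar r(s_2)+1\le r(s_2)+1.$$
If either pair were critical, then the first or the third inequality of the chain would be strict in both tableaux. Then $p(s_2)-p(t_1)$, respectively $r(t_1)-r(s_2)$, would have the same value in $T$ and $T^+$, which is false.

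Thus the tight pairs in $S$ that straddle $z$ are all of one kind, and none is critical. Forcing within $S$ therefore crosses $z$ in at most one direction. So the part of $S$ on one side of $z$ is admissible, contradicting minimality.

**Step 2: a minimal admissible interval.** Let $J=[l,h]$ be minimal among admissible intervals. Put $P=\min_Jp$ and $R=\min_Jr$. For $z\in(l,h]$, say that a pair $(s,t)$ *spans* $z$ if $l\le s<z\le t\le h$. Neither $[l,z-1]$ nor $[z,h]$ is admissible. Hence:

$(\dagger)$ If $v_z=1$, some $g$-tight or $f$-critical pair spans $z$. If $v_z=0$, some $f$-tight or $g$-critical pair spans $z$.

We have $\min_J\bar p\in\{P-1,P\}$ and $\min_J\bar r\in\{R-1,R\}$. We prove four implications, each by contradicting $(\dagger)$.

(a) *If $\min_J\bar p=P-1$, then $\bar p(l)=P-1$.* Otherwise let $z>l$ be the first point of $J$ with $\bar p(z)=P-1$. Then $v_z=1$ and $p(z-1)=P$. A spanning pair has $\bar p(s)>\bar p(z)$ and $p(t)\ge p(z-1)$, so it is neither $g$-tight nor $f$-critical.

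(b) *If $\min_J\bar p=P$, then $p(h)=P$.* Otherwise let $z-1<h$ be the last point of $J$ with $p(z-1)=P$. Then $v_z=0$ and $\bar p(z)=P$. A spanning pair has $p(t)>p(z-1)$ and $\bar p(s)\ge\bar p(z)$, so it is neither $f$-tight nor $g$-critical.

(c) *If $\min_J\bar r=R-1$, then $\bar r(h)=R-1$.* Otherwise let $z-1<h$ be the last point of $J$ with $\bar r(z-1)=R-1$. Then $v_z=1$ and $r(z)=R$. A spanning pair has $\bar r(t)>\bar r(z-1)$ and $r(s)\ge r(z)$, so it is neither $g$-tight nor $f$-critical.

(d) *If $\min_J\bar r=R$, then $r(l)=R$.* Otherwise let $z>l$ be the first point of $J$ with $r(z)=R$. Then $v_z=0$ and $\bar r(z-1)=R$. A spanning pair has $r(s)>r(z)$ and $\bar r(t)\ge\bar r(z-1)$, so it is neither $f$-tight nor $g$-critical.

**Step 3: $J$ supports a flip.** Now let $T^+$ be given by $V+\mathbf 1_J$. If (a) and (c) apply, then $T\to T^+$ is a flip of type I. If (b) and (d) apply, then $T^+\to T$ is a flip of type II. We exclude the two other combinations.

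Suppose (a) and (d) apply. Let $t>h$ be least with $\bar r(t)\le R$ or $p(t)<P$. Then $p\ge P$ on $[l,t)$, so $\bar p\ge P-1$ on $[l,t]$. If $\bar r(t)\le R$, then $(l,t)$ is $g$-tight. Otherwise $p(t)<P$ and $r>R$ on $(h,t]$. Then $(s,t)$ is $f$-critical, where $s$ is the last point of $J$ with $r(s)=R$. Either way a point of $J$ forces $t\notin J$, a contradiction.

Suppose (b) and (c) apply. Let $s<l$ be greatest with $r(s)\le R$ or $\bar p(s)<P$. Then $\bar p\ge P$ on $(s,h]$, so $p\ge P$ on $[s,h]$. If $r(s)\le R$, then $(s,h)$ is $f$-tight. Otherwise $\bar p(s)<P$ and $r>R$ on $[s,l)$, so $\bar r\ge R$ on $[s,l)$. Then $(s,t)$ is $g$-critical, where $t$ is the first point of $J$ with $\bar r(t)=R-1$. Either way a point of $J$ forces $s\notin J$, a contradiction. ∎

## 4. How a flip moves

**Proposition 4.1.** Let $T\to\tilde T$ be a flip at time $k$, with support $J=[l,h]$ and levels $x,y$.

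(a) For the slide of $T$, the functions $\alpha,\beta$ are constant on $[l-1,h+1]$, and $\gamma$ is constant on $[l,h+1]$. Call their values there $\alpha_*,\beta_*,\gamma_*$. Then $x\ge\alpha_*$.

(b) $T'\to\tilde T'$ is a flip, with levels
$$x'=x-\alpha_*+\beta_*,\qquad y'=y-\beta_*+\gamma_*.$$

(c) The new flip has the same type and support as the old one, except in the following two cases, where we say that the flip *jumps*:

* type I with $\alpha_*=1$, $\beta_*=0$ and $x=1$;
* type II with $\beta_*=1$ and $y=1$.

In a jump the type changes, and the new support begins at $h+1$.

*Proof.* Note that $J\subseteq[k+2,k+q-2]$. By Proposition 2.3, $T'\sim\tilde T'$, and the two slides have the same $\alpha$ and $\gamma$.

(a) If $\alpha$ falls at $s$, then $p(s-1)=1$ and $p(s)=0$ in both tableaux, so $s-1,s\notin J$. If $\gamma$ rises at $s$, then $\bar r(s-1)=0$ in both, so $s-1\notin J$. This proves the claims about $\alpha$ and $\gamma$.

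In type I we have $x\ge1$, and in type II we have $x=p(h)\ge\alpha(h)$. So $x\ge\alpha_*$. By (2), $\bar p\ge\alpha_*$ and $r\ge1$ on $[l,h+1]$. Hence $\beta$ neither rises nor falls at any point of this interval.

(b), (c) By Lemma 2.1, $\tilde\beta=\beta$ to the left of $l$. If the two agree at some point to the right of $h$, they agree from there on. Also
$$\tilde V'-V'=(\tilde V-V)-(\tilde\beta-\beta).$$

*No jump.* In type I, the tableau $\tilde T$ has $r\ge1$ and $\bar p\ge x-1$ on $[l,h+1]$. In type II, it has $\bar p\ge\alpha_*$ and $r\ge y-1$ there. So outside the two jump cases, $\tilde\beta$ neither rises nor falls at any point of $[l,h+1]$. Thus $\tilde\beta=\beta$ and $\tilde V'-V'=\tilde V-V$. On $J$, the slide adds $\beta_*-\alpha_*$ to $p,\bar p$ and adds $\gamma_*-\beta_*$ to $r,\bar r$. The assertions follow.

*Jump of type I.* Here $\tilde\beta$ rises at $l$. Let $z>h$ be least with $\bar p(z)=0$. By (2), $h+2\le z\le k+q-1$. Put $K=[h+1,z-1]$.

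On $K$ we have $p\ge\bar p\ge1$, and (IR) gives $\bar r\ge y$. So both tableaux have $r\ge1$ on $[l,z]$. Lemma 2.1 now gives
$$\alpha=1,\ \ \beta=0,\ \ \tilde\beta=1\ \text{ on }[l,z-1],\qquad \beta(z)=\tilde\beta(z)=1,$$
and $\gamma=\gamma_*$ on $[l,z]$. Hence $\tilde V'-V'=-\mathbf 1_K$.

For $s\in K$ we have $r(h+1)=y\le\bar r(s)$ and $p(z-1)=1\le\bar p(s)$. On $K$, the slide of $T$ subtracts $1$ from $p,\bar p$ and adds $\gamma_*$ to $r,\bar r$. So $T'\to\tilde T'$ is a flip of type II with support $K$, and its levels are $x'=0$ and $y'=y+\gamma_*$.

*Jump of type II.* Here $\tilde\beta$ falls at $l$. Also $\gamma_*=1$, because $\beta(l-1)=1$ and $\bar r(l-1)=0$. Let $z>h$ be least with $r(z)=0$. By (2), $h+2\le z\le k+q$. Put $K=[h+1,z-1]$.

By (IIR), $p\ge x+1$ on $K$. So both tableaux have $\bar p\ge x\ge\alpha_*$ on $[l,z]$. Lemma 2.1 gives
$$\alpha=\alpha_*,\ \ \beta=1,\ \ \tilde\beta=0\ \text{ on }[l,z-1],\qquad \beta(z)=\tilde\beta(z)=0,$$
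and $\gamma=1$ on $[l,z]$. Hence $\tilde V'-V'=\mathbf 1_K$.

For $s\in K$ we have $\bar p(h+1)=x<p(s)$ and $\bar r(z-1)=0<r(s)$. On $K$, the slide of $T$ adds $1-\alpha_*$ to $p,\bar p$ and leaves $r,\bar r$ unchanged. So $T'\to\tilde T'$ is a flip of type I with support $K$, and its levels are $x'=x-\alpha_*+1$ and $y'=1$. ∎

Since $\mathcal P$ has finite order, a flip $T\to\tilde T$ at time $0$ yields flips $T_k\to\tilde T_k$ for all $k\in\mathbb Z$. We call this sequence its *trajectory*. Denote the supports by $J_k=[l_k,h_k]$, the levels by $x_k,y_k$, and the depths by $d_k$.

Since $J_k\subseteq[k+2,k+q-2]$, a trajectory jumps infinitely often in both directions of time. So jumps of both types occur, and every integer lies in some $J_k$.

## 5. Depth is periodic

We now treat a flip as an extra site and repeat the argument of Proposition 2.3. This was suggested by the interior vertices of the triangulated disks dual to $\mathfrak{sl}_3$ webs [FKK], but no result about webs is used.

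**Proposition 5.1.** Every trajectory satisfies $d_{k+q}=d_k$ for all $k$.

*Proof.* By Proposition 4.1(b), we can choose integers $A_k,C_k$ with
$$A_k-C_k=d_k,\qquad A_{k+1}=A_k-\alpha_*,\qquad C_{k+1}=C_k-\gamma_*,$$
where $\alpha_*,\gamma_*$ are those of the flip at time $k$.

At time $k$, introduce an extra site $*$ with
$$p(*)=\bar p(*)=x_k,\qquad r(*)=y_k,\qquad \bar r(*)=y_k-1,$$
and with bits $\alpha=\bar\alpha=\alpha_*$, $\beta=\beta_*$ and $\gamma=\bar\gamma=\gamma_*$. By Proposition 4.1 and (2), it satisfies (S1), its primed values being its values at time $k+1$.

Every site of $J_k$ has the same five bits as $*$. By the table, every such site also *dominates* $*$, meaning that each of its four numbers is at least the corresponding number of $*$.

Fix an integer $i$ and a time $\tau$ with $i\in J_\tau$. For $k\ge\tau$, let $F_k^-,G_k^-$ be the minima defining $f,g$ at time $k$, taken over the list
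$$(i,i+1,\dots,h_k,*).$$
For $k\le\tau$, let $F_k^+,G_k^+$ be the same minima over the list
$$(*,l_k,l_k+1,\dots,i).$$

Inserting or deleting, next to $*$, a block of sites that dominate $*$ does not change these minima. Indeed, in any pair such sites can be replaced by $*$. In particular,
$$F_\tau^\pm=A_\tau-C_\tau,\qquad G_\tau^\pm=A_\tau-C_\tau-1.$$

For the same reason, the changes of the lists at a jump from time $k$ to $k+1$ do not affect the minima. The first list gains $J_{k+1}$, whose sites dominate $*$ at time $k+1$. The second list loses $J_k$. Its sites dominate $*$ at time $k$, and still do at time $k+1$ because they have the same bits as $*$.

Lemma 2.2 therefore shows that each of the following is constant in the stated range:
$$\begin{aligned}
&A_k-W_k(i)-F_k^- &&(\tau\le k\le i),\\
&U_k(i)-C_k-F_k^+ &&(i-q\le k\le\tau),\\
&C_k-U_k(i-1)+G_k^- &&(\tau\le k\le i-1),\\
&W_k(i+1)-A_k+G_k^+ &&(i+1-q\le k\le\tau).
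\end{aligned}$$
At the end of each range other than $\tau$, the relevant minimum is $0$, attained at the pair $(i,i)$. Comparing the two ends gives
$$A_i=C_\tau-W_\tau(i),\tag{3}$$
$$n-C_{i-q}=U_\tau(i)-A_\tau,\tag{4}$$
$$C_{i-1}=A_\tau-U_\tau(i-1)-1,\tag{5}$$
$$n-A_{i+1-q}=W_\tau(i+1)-C_\tau-1.\tag{6}$$

Now let $\tau$ be the last time with $i\in J_\tau$. Then $i+1\in J_\sigma$ for some $\sigma\in\{\tau,\tau+1\}$. By Proposition 4.1(a),
$$U_\sigma(i)-A_\sigma=U_\tau(i)-A_\tau,\qquad W_\sigma(i+1)-C_\sigma=W_\tau(i+1)-C_\tau.$$
Add (4) for $(i,\tau)$ to (5) for $(i+1,\sigma)$. Likewise add (6) for $(i,\tau)$ to (3) for $(i+1,\sigma)$. This gives
$$C_{i-q}-C_i=n+1,\qquad A_{i+1-q}-A_{i+1}=n+1.$$
Since $i$ was arbitrary, $d_k=A_k-C_k$ is $q$-periodic. ∎

## 6. Proof of Theorem 1

Regard each class as a directed graph whose arcs are the flips. By Propositions 2.3 and 4.1 and the finite order of $\mathcal P$, the slide gives isomorphisms between these graphs.

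**Lemma 6.1.** There are no directed cycles.

*Proof.* For $T$ at time $k$, let $\kappa(T)$ be the number of $s\in[k+2,k+q]$ with $\alpha(s-1)=1$ and $\bar p(s)=0$.

Consider a flip $T\to\tilde T$. Points outside $J$ contribute equally to $\kappa(T)$ and $\kappa(\tilde T)$. Points of $J$ do not contribute to $\kappa(T)$, because $\bar p\ge x\ge\alpha_*$ there. So $\kappa(\tilde T)\ge\kappa(T)$. At a jump of type I the inequality is strict, since $l$ contributes to $\kappa(\tilde T)$.

Let $N$ be the order of $\mathcal P$. Every trajectory has a jump of type I among any $N$ consecutive times. Hence $\sum_{k=0}^{N-1}\kappa(T_k)$ strictly increases along every arc. ∎

**Lemma 6.2.** If $T\to T^1$ and $T\to T^2$ are distinct flips, there is a tableau $\hat T$ with flips $T^1\to\hat T$ and $T^2\to\hat T$.

*Proof.* We first show that at some time the enlarged supports $[l,h+1]$ of the two trajectories are disjoint.

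Suppose not. By Proposition 4.1(a), the two flips then have the same $\alpha_*,\beta_*,\gamma_*$ at every time. So the differences between their levels are constant in time. Each trajectory has $x\ge0$ and $y\ge1$ at all times. Each attains $x=0$ just after a jump of type I, and $y=1$ at a jump of type II. Hence both differences are zero.

By Lemma 3.3, the supports are then always disjoint. Since the enlarged supports meet, the supports are always adjacent. The first row of the table shows that flips with adjacent supports have opposite types. They cannot jump at the same time, since one type requires $\beta_*=0$ and the other requires $\beta_*=1$. But if only the left one jumps, the supports come to intersect. If only the right one jumps, they cease to be adjacent. This is a contradiction.

After applying slides, we may therefore assume that the supports $J_1=[l_1,h_1]$ and $J_2=[l_2,h_2]$ satisfy $h_1+1<l_2$. Put $D_1=V^1-V$ and $D_2=V^2-V$. We show that $D=D_1+D_2$ satisfies Lemma 3.1.

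Condition 4 is additive. Any other condition is inherited from $D_1$ or $D_2$, unless it involves a point $s\in J_1$ and a point $t\in J_2$. Such points are not adjacent, so only conditions 2 and 3 are at issue. If the types agree, then $D(s)=D(t)$ and both hold. Otherwise put $z=l_2-1$, which lies strictly between the supports.

* *First of type I, second of type II.* Only condition 3 needs checking. For $D_1$ at $(s,z)$ it gives $\bar p(s)+\bar r(z)\ge g(s,z)+1\ge g(s,t)+1$. The table gives $\bar r(t)\ge\bar r(z)+1$. So $\bar p(s)+\bar r(t)\ge g(s,t)+2$, as required.
* *First of type II, second of type I.* Only condition 2 needs checking. For $D_1$ at $(s,z)$ it gives $r(s)+p(z)\ge f(s,z)+1\ge f(s,t)+1$. The table gives $p(t)\ge p(z)+1$. So $r(s)+p(t)\ge f(s,t)+2$, as required.

Thus $V+D$ defines a tableau $\hat T\sim T$. The inequalities defining a flip involve $V$ only on its support, so $T^1\to\hat T$ and $T^2\to\hat T$ are flips. ∎

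**Lemma 6.3.** Each class has a unique source, and every vertex can be reached from it by a directed path.

*Proof.* By Lemmas 6.1 and 6.2, each vertex leads to exactly one sink. This is Newman's diamond lemma [N]: by induction each out-neighbour of a vertex leads to a unique sink, and any two out-neighbours have a common successor. Adjacent vertices therefore lead to the same sink. By Proposition 3.4, each class has a unique sink.

At time $0$, let $T^\circ$ be obtained by rotating $T$ through $180^\circ$ and replacing each entry $s$ by $q+1-s$. Then
$$U^\circ(s)=n-W(q-s),\quad V^\circ(s)=n-V(q-s),\quad W^\circ(s)=n-U(q-s).$$
So this involution reflects positions by $s\mapsto q-s$, exchanges $p$ with $r$, and exchanges $\bar p$ with $\bar r$. It follows that $f^\circ(i,j)=f(q-j,q-i)$ and $g^\circ(i,j)=g(q-j,q-i)$. Thus classes map to classes.

By the definition of flips, $T\to\tilde T$ is a flip iff $\tilde T^\circ\to T^\circ$ is a flip. So each class also has a unique source. In a finite acyclic graph, every vertex can be reached from a source. ∎

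**Proof of Theorem 1.** Put $M=\mathcal P^q$. By Proposition 2.3, $M$ maps each class to itself. It is an automorphism of the directed graph on that class, so it fixes the unique source. By Lemma 6.3, it remains to prove the following: if $M(T)=T$ and $T\to\tilde T$ is a flip, then $M(\tilde T)=\tilde T$.

Suppose that $M(\tilde T)\ne\tilde T$. Then $T\to\tilde T$ and $T\to M(\tilde T)$ are distinct flips. At time $k$, their trajectories have supports $J_k$ and $J_{k+q}-q$, and depths $d_k$ and $d_{k+q}$. The depths are equal by Proposition 5.1. By Lemma 3.3, the two supports are disjoint at every time.

A support either stays in place or moves to begin just after its old right end. So two supports that are always disjoint cannot exchange their left-to-right order. Hence $l_{k+q}-q-l_k$ has the same nonzero sign for all $k$. The sequence of integers $l_{jq}-jq$, for $j\ge0$, is then strictly monotone. But it lies in $[2,q-2]$, a contradiction. ∎

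## 7. All rectangles

If $c=0$ there is only one tableau, so assume $c\ge1$. Let $B=[m]\times[n]\times[c]$ with the product order, so that $q=m+n+c-1$.

*Rowmotion* $\mathrm{Row}$ sends an order ideal $I$ of $B$ to the ideal generated by the minimal elements of $B\setminus I$. The *toggle* at a cell adds or removes that cell if the result is an ideal, and otherwise does nothing. Two toggles commute unless one cell covers the other. We use two published facts.

* Rowmotion is the product of all toggles, applied in decreasing order of rank [CF].
* $\mathcal P=K_{q-1}\circ\dots\circ K_1$. Here $K_s$ changes $s$ to $s+1$, or $s+1$ to $s$, in each box where that single change leaves an increasing tableau [DPS, §2.3].

Following [DPS], identify $T\in\mathrm{Inc}^q(m\times n)$ with the ideal
$$I(T)=\{(i,j,z)\in B:\ T(i,j)\le i+j-z+c-1\}.$$
This is a bijection onto the ideals of $B$. Under it, $K_s$ is the product of the toggles at the cells with $i+j-z+c-1=s$.

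Let $\Phi$ be a product of all the toggles, each used once. Call a cell *stable for $\Phi$* if, for every ideal $I$, it lies in $I$ iff it lies in $\Phi^q(I)$. A box $(i,j)$ is fixed iff all cells $(i,j,z)$ are stable for $\mathcal P$. The next lemma tracks individual cells through the conjugation argument of [SW, DPS].

**Lemma 7.1.** $\mathcal P$ and $\mathrm{Row}$ have the same stable cells.

*Proof.* Split a product of all toggles as $\Phi=\Phi_2\Phi_1$. The orbit of $\Phi_1I$ under the cyclically rotated product $\Phi_1\Phi_2$ is $(\Phi_1\Phi^kI)_k$. A cell toggled in $\Phi_2$ lies in $\Phi_1\Phi^kI$ iff it lies in $\Phi^kI$. A cell toggled in $\Phi_1$ lies in $\Phi_1\Phi^kI$ iff it lies in $\Phi^{k+1}I$. So cyclic rotation preserves the set of stable cells.

Group the toggles into layers, by $i+j+z$ for $\mathrm{Row}$ and by $i+j-z$ for $\mathcal P$. In each case nonconsecutive layers commute. All orderings of the layers are therefore related by commutations and cyclic rotations. This is the standard fact that all orientations of a path are related by turning sources into sinks (cf. [SW, §5]).

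Since $i+j+z\equiv i+j-z\pmod 2$, both products are related in this way to the same product, which toggles all even cells and then all odd cells. ∎

Permuting the three coordinates respects rowmotion. The duality $(i,j,z)\mapsto(m+1-i,n+1-j,c+1-z)$, combined with complementation of ideals, conjugates $\mathrm{Row}$ to its inverse. So stability is preserved by permuting coordinates and by duality.

**Lemma 7.2.** If $(i,j,z)$ is unstable in $[m]\times[n]\times[c]$, then $(i,j,z)$ and $(i,j,z+1)$ are unstable in $[m]\times[n]\times[c+1]$. The same holds in the other two coordinates.

*Proof.* Write $\mathcal P_q$ for promotion with bound $q$, and $T+1$ for $T$ with all entries increased by $1$. Let $T\in\mathrm{Inc}^q(m\times n)$. The first $q$ slides of $T$ are the same for the bounds $q$ and $q+1$, except that each newly introduced label is larger by $1$ in the second case. So $\mathcal P_{q+1}^q(T)=\mathcal P_q^q(T)+1$.

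Promotion of a tableau with no entry $1$ just subtracts $1$. Hence
$$\mathcal P_{q+1}^{q+1}(T)=\mathcal P_q^q(T),\qquad \mathcal P_{q+1}^{q+1}(T+1)=\mathcal P_q^q(T)+1.$$
These are special cases of deflation [MP]. By the definition of $I(T)$, the first identity shows that $(i,j,z+1)$ is unstable, and the second that $(i,j,z)$ is unstable. The other coordinates follow by symmetry. ∎

**Proof of Theorem 2.** Suppose $\min(m,n,c)\le3$. By symmetry we may assume $m\le3$. For $m=1$, promotion rotates the set of entries modulo $q$. For $m=2$, the frame is the whole rectangle. For $m=3$, apply Theorem 1. In each case all cells are stable.

Now suppose $m,n,c\ge4$. The frame is fixed by [P17]. For the following tableau in $\mathrm{Inc}^{11}(4\times4)$ (cf. [P14] and [DPS, Figure 1]), eleven promotions give
$$T=\begin{matrix}1&2&4&7\\3&5&6&8\\5&7&8&10\\7&9&10&11\end{matrix}\ ,\qquad
\mathcal P^{11}(T)=\begin{matrix}1&2&4&7\\3&4&6&8\\5&6&8&10\\7&9&10&11\end{matrix}\ .$$
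The entry in box $(2,2)$ changes from $5$ to $4$, so the cell $(2,2,3)$ of $[4]^3$ is unstable. By permuting coordinates and by duality, so are $(2,3,2)$, $(3,2,2)$ and $(3,3,2)$. Thus each of the four interior boxes carries an unstable cell.

Repeated use of Lemma 7.2 now gives an unstable cell $(i,j,z)$ of $B$ for every $2\le i\le m-1$ and $2\le j\le n-1$. So no box outside the frame is fixed. ∎

**Proof of Corollary 3.** By Theorem 2 and Lemma 7.1, $\mathrm{Row}^{m+n+c-1}=\mathrm{id}$ iff $\min(m,n,c)\le3$. The orbit of the empty ideal has exactly $m+n+c-1$ elements, so the order is never smaller. ∎
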